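\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Equilibria of polyhedral approximations]{On the equilibria of polyhedral approximations of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

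\subjclass[2020]{52A20, 52A27, 53A05, 60D05}
\keywords{equilibrium, imaginary equilibrium index, polyhedral approximation, support measure, random polytope.}

\begin{abstract}
Domokos, L\'angi and Szab\'o showed that the numbers of equilibria of a fine equidistant discretization of a convex surface fluctuate around certain functions of the curvatures, called imaginary equilibrium indices. We prove that such indices govern every polytopal approximation of every convex body in every dimension: averaged over the reference point, the numbers of equilibria on the faces of each dimension converge to them. Both the rate and the scale of averaging are optimal. For grids on a $C^2$ hypersurface and a fixed reference point, we exclude irregular equilibrium sequences, find the limit distribution with a sharp error bound, and remove the condition on the mesh ratio. For random polytopes in a smooth body of positive curvature, the expected numbers of equilibria with respect to the center of gravity converge to the sums of the indices.
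\end{abstract}
\maketitle

\section{Introduction}

The static equilibria of a convex solid on a horizontal plane are the critical points of the distance of its boundary from its center of gravity. Their study goes back to Archimedes, and includes the construction of a homogeneous body with only two equilibria \cite{VD}; for a survey see \cite{LV}.

The number of equilibria is not continuous under approximation. On the scanned convex hull of a pebble, each equilibrium of the underlying smooth shape is replaced by a \emph{flock} of nearby equilibria on faces, edges and vertices. Domokos, L\'angi and Szab\'o \cite{DLS} explained this for equidistant discretizations. Let $m$ be a nondegenerate equilibrium of a convex $C^3$ surface in $\R^3$, at distance $\rho$ from the reference point. Let $\kappa_1,\kappa_2\ge 0$ be the principal curvatures at $m$ (our sign is opposite to that of \cite{DLS}), and set $b_i=\rho\kappa_i$. Their main result \cite[Theorem 2]{DLS} states that the numbers of stable, saddle and unstable points of a fine grid near $m$ differ by at most explicit error terms from the \emph{imaginary equilibrium indices}
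\[
\frac{1}{|(1-b_1)(1-b_2)|},\qquad \frac{b_1+b_2}{|(1-b_1)(1-b_2)|},\qquad \frac{b_1b_2}{|(1-b_1)(1-b_2)|}.
\]
The theorem assumes a condition on the mesh ratio, and counts only the equilibria within a bounded number of grid steps from $m$. The authors asked whether there are other, `irregular' equilibria, and what happens in higher dimensions. They also observed that the formulas fit pebbles, whose convex hulls are not grids.

Further progress concerns plane curves. Domokos, L\'angi and Sipos \cite{DLSi} excluded irregular equilibria on $C^3$ curves, and computed the expected number of stable points for a fixed number of random vertices on a shrinking arc. We know of no corresponding result for surfaces, or for general approximating polytopes.

In this paper we show that the indices do not depend on the way the body is approximated. In $\R^d$, with $n=d-1$, the index belonging to the $k$-dimensional faces is
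\begin{equation}\label{eq:index}
I_k=\frac{e_{n-k}(b_1,\ldots,b_n)}{|(1-b_1)\cdots(1-b_n)|},\qquad k=0,1,\ldots,n,
\end{equation}
where $e_j$ is the $j$th elementary symmetric polynomial. We prove the following.
\begin{itemize}
\item Let $P$ be \emph{any} convex polytope within Hausdorff distance $\delta$ of the body. If the reference point ranges over a cube of side $2s$, then the mean number of equilibria on the $k$-faces of the flock differs from the mean of $I_k$ by $O(\sqrt\delta/s)$, and this is optimal (Corollary~\ref{cor:flock}). The underlying estimate, Theorem~\ref{thm:general}, needs neither smoothness nor nondegeneracy.
\item For grids and a fixed reference point, the theorem of \cite{DLS} holds in all dimensions, for $C^2$ hypersurfaces, for all equilibria, and with a sharp bound on the fluctuation (Theorem~\ref{thm:grid}). For the surfaces of \cite{DLS} we find the mean values for every mesh ratio. They equal the indices exactly when the mesh condition holds (Theorem~\ref{thm:ratio}).
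\item For the convex hull of $N$ random points on or in a smooth body of positive curvature, the expected number of equilibria on $k$-faces tends to the sum of the indices $I_k$ over the equilibria of the body (Theorem~\ref{thm:random}).
\end{itemize}

Several of our tools are borrowed. Section~\ref{sec:general} identifies the indices with densities derived from the support measures \cite[Chapter 4]{Schneider}, in the spirit of the generalized curvatures of Z\"ahle \cite{Zahle} and of Hug's work on the mean number of normals \cite{Hug}. After this identification, convergence without a rate follows from the weak continuity of these measures. Our rate refines the method of Chazal, Cohen-Steiner and M\'erigot \cite{CCM} and of Hug and Schneider \cite{HS}, which gives the order $\sqrt\delta$ for Lipschitz test functions. Averaging over the position of a grid is the idea of \cite{DLS}. The tiling in Lemma~\ref{lem:stationary} is a version of the mixed complex used by Edelsbrunner and Nikitenko \cite{EN}, and the parabolic scaling of random polytopes appears in \cite{CSY}.

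Section~\ref{sec:prelim} contains the definitions and a local model of a flock. Sections~\ref{sec:general}, \ref{sec:grid} and \ref{sec:random} treat arbitrary polytopes, grids and random polytopes, respectively. In Section~\ref{sec:remarks} we show the optimality of the estimates and state a question.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d=n+1\ge2$, $o$ is the origin, and $d_H$ is the Hausdorff distance. A convex body is a compact convex set with nonempty interior. The letters $c,C$ denote positive constants that may change from line to line.

\begin{defn}\label{defn:eq}
A point $x\in\bd K$ is an \emph{equilibrium} of the convex body $K$ with respect to $p\ne x$ if $x-p$ is an outer normal vector of $K$ at $x$. A relative interior point $x$ of a simplex $\tau$ of a triangulated hypersurface is an equilibrium if $\langle y-x,x-p\rangle\le0$ for every vertex $y$ of every simplex containing $\tau$.
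\end{defn}

The second notion is that of \cite[Definition 2]{DLS}. A face \emph{carries} an equilibrium if it contains one in its relative interior. This point is the orthogonal projection of $p$ onto the affine hull of the face, so it is unique.

Let $m$ be an equilibrium with respect to $p$, near which $\bd K$ is of class $C^2$. Put $\rho=|m-p|$ and $b_i=\rho\kappa_i$, where $\kappa_1,\ldots,\kappa_n\ge0$ are the principal curvatures at $m$. We call $m$ \emph{nondegenerate} if no $b_i$ equals $1$, and then define $I_k=I_k(m,p)$ by (\ref{eq:index}).

To describe a flock, let $p=o$ and $m=(0,\rho)\in\R^n\times\R$. Let $B$ be $\rho$ times the Weingarten map at $m$, so that its eigenvalues are the $b_i$, and set $Q(\xi)=\frac12\langle B\xi,\xi\rangle$. We say that the point
\[
(\varepsilon\xi,\ \rho-\varepsilon^2\zeta/\rho)
\]
has \emph{$\varepsilon$-coordinates} $(\xi,\zeta)$. As $\varepsilon\to0$, the body converges in these coordinates to $\{\zeta\ge Q(\xi)\}$, uniformly on bounded sets.

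\begin{lem}\label{lem:scaling}
Let $\varepsilon\to0$ and $|p|/\varepsilon\to0$. Suppose that the $\varepsilon$-coordinates of $y_0,\ldots,y_k$ and $y$ converge to $(\xi_0,\zeta_0),\ldots,(\xi_k,\zeta_k)$ and $(\xi,\zeta)$, where the $\xi_i$ are affinely independent. Let $x$ be the orthogonal projection of $p$ onto $\aff\{y_i\}$, and let $\eta$ be the unique point of $\aff\{\xi_i\}$ for which $\zeta_i-\langle\eta,\xi_i\rangle$ does not depend on $i$. Then the barycentric coordinates of $x$ converge to those of $\eta$, and
\[
\varepsilon^{-2}\langle y-x,x-p\rangle\to\langle\eta,\xi-\xi_0\rangle-(\zeta-\zeta_0).
\]
\end{lem}

\begin{proof}
For $\sum\alpha_i=1$, the expression $\varepsilon^{-2}\langle y-y_0,\sum\alpha_iy_i-p\rangle$ is affine in $\alpha$. Its coefficients converge to those of $\langle\sum\alpha_i\xi_i,\xi-\xi_0\rangle-(\zeta-\zeta_0)$. The barycentric coordinates of $x$ are found by equating it to zero for $y=y_1,\ldots,y_k$. The matrix of the limiting system is the Gram matrix of the vectors $\xi_i-\xi_0$, which is invertible. Both assertions follow, since $\langle x-y_0,x-p\rangle=0$.
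\end{proof}

Let $\D$ be a locally finite, face-to-face tiling of $\R^n$ by convex polytopes; we call all their faces \emph{cells}. Let $f$ be a continuous function that is affine on each cell. If $\sigma$ is a cell, or a simplex contained in a cell, let $\sigma^*$ be the set of those $y\in\R^n$ for which $f-\langle y,\cdot\rangle$ has a local minimum at the points of $\relint\sigma$. If $\dim\sigma=k$, then $\sigma^*$ is a possibly empty polytope in an $(n-k)$-flat orthogonal to $\sigma$. For convex $f$ it is the subdifferential on $\relint\sigma$. By Lemma~\ref{lem:scaling}, the limiting form of the condition that a face carries an equilibrium is $o\in\sigma-\sigma^*$.

\begin{lem}\label{lem:stationary}
Let $\det(\Id-B)\ne0$, and let $(\D,f)$ be random, such that the distribution of $(\D,f-Q)$ is invariant under translations. Put
\[
v_k=\EE\sum\vol_k(\sigma)\vol_{n-k}(\sigma^*),
\]
where the sum is over the $k$-cells with centroid in $[0,1)^n$. Then the expected number of $k$-cells with $o\in\sigma-\sigma^*$ is $v_k/|\det(\Id-B)|$, and almost surely $o$ lies on the boundary of none of these sets. If $f$ is almost surely convex, then $v_k=e_{n-k}(b_1,\ldots,b_n)$, and so this expected number is $I_k$.
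\end{lem}

\begin{proof}
Translating $(\D,f-Q)$ by $z$ replaces $(\sigma,\sigma^*)$ by $(\sigma+z,\sigma^*+Bz)$. Hence, if $c_\sigma$ is the centroid of $\sigma$, then for every measurable $g\ge0$,
\begin{align*}
\EE\sum_\sigma g(\sigma,\sigma^*)&=\int_{\R^n}\EE\sum_{c_\sigma\in z+[0,1)^n}g(\sigma,\sigma^*)\,dz\\
&=\EE\sum_{c_\sigma\in[0,1)^n}\int_{\R^n}g(\sigma+z,\sigma^*+Bz)\,dz.
\end{align*}
Let $t>0$ or $t=-1$. The set $\sigma+t\sigma^*$ has volume $|t|^{n-k}\vol_k(\sigma)\vol_{n-k}(\sigma^*)$, and the translation moves it by $(\Id+tB)z$. Thus the expected number of $k$-cells with $o\in\sigma+t\sigma^*$ is $|t|^{n-k}v_k/|\det(\Id+tB)|$. In the same way, the expected number with $o\in\bd(\sigma+t\sigma^*)$ is zero. The case $t=-1$ gives the first two assertions.

If $f$ is convex and $t>0$, then $\frac12|\xi|^2+tf(\xi)$ has exactly one critical point, its minimum. So exactly one cell satisfies $o\in\relint\sigma+t\sigma^*$. Taking expectations, we obtain $\sum_kt^{n-k}v_k=\det(\Id+tB)$ for all $t>0$. It remains to compare coefficients.
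\end{proof}

\section{The equilibria of arbitrary approximating polytopes}\label{sec:general}

First we extend the indices to all convex bodies. Let $\pi=\pi_K$ be the nearest point map of $K$. Call $(x,p)$ a \emph{normal pair} if $x\in K$ and $x-p$ lies in the outer normal cone of $K$ at $x$. Thus either $x=p$, or $x$ is an equilibrium with respect to $p$. The map $z\mapsto(\pi z,2\pi z-z)$ is a bijection from $\R^d$ onto the set of normal pairs.

The map $\pi$ is $1$-Lipschitz, and it is the gradient of the convex function
\[
w_K(z)=\max_{x\in K}\left(\langle z,x\rangle-\tfrac12|x|^2\right).
\]
So for almost all $z$ the derivative $D\pi(z)$ exists, and is symmetric with eigenvalues in $[0,1]$. Define $J_k(z)\ge0$ and the indices of the pair $(x,p)$ belonging to $z$ by
\begin{equation}\label{eq:J}
\det\big(D\pi+t(\Id-D\pi)\big)=\sum_{k=0}^dJ_k\,t^{d-k},\qquad I_k(x,p)=\frac{J_k}{|\det(2D\pi-\Id)|}.
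\end{equation}
Note that $\sum_kJ_k=1$. Two cases are of special interest.
\begin{itemize}
\item If $\bd K$ is $C^2$ near the equilibrium $x$, then the eigenvalues of $D\pi(z)$ are $0$ and the numbers $1/(1+b_i)$. Hence (\ref{eq:J}) reduces to (\ref{eq:index}).
\item If $K$ is a polytope, then for almost all $z$, $D\pi(z)$ is the orthogonal projection onto the direction space of the face containing $x$ in its relative interior. Hence $I_k(x,p)=1$ if this face has dimension $k$, and $I_k(x,p)=0$ otherwise.
\end{itemize}
For a continuous, compactly supported function $\psi(x,p)$ set
\[
\nu_k(K,\psi)=\int_{\R^d}\sum_xI_k(x,p)\psi(x,p)\,dp,\qquad\nu=\sum_{k=0}^d\nu_k,
\]
where the sum is over the normal pairs $(x,p)$. Lemma~\ref{lem:steiner} below shows that this is well defined. For a polytope and $k\le n$, the integrand counts the equilibria on $k$-faces with weight $\psi$. The main result of this section is the following.

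\begin{thm}\label{thm:general}
Let $K$ and $L$ be convex bodies in the ball $\{|x|\le R\}$, with $d_H(K,L)\le\delta\le 2R$. Let $\psi$ be a $C^2$ function that vanishes unless $|x|,|p|\le R$. Then, for every $k$,
\[
|\nu_k(K,\psi)-\nu_k(L,\psi)|\le C\delta\,\nu(K,\psi^\sharp)\le C'\delta\max\|D^2\psi\|,
\]
where $\psi^\sharp(x,p)$ is the maximum of $\|D^2\psi\|$ within distance $C\sqrt\delta$ of $(x,p)$. The constants depend only on $d$ and $R$.
\end{thm}

Since polytopes are dense among convex bodies, the indices give the unique weakly continuous extension of the numbers of equilibria of polytopes to all convex bodies. We need two lemmas, the first of which is a form of the local Steiner formula.

\begin{lem}\label{lem:steiner}
For almost all $p$, the indices of all normal pairs $(x,p)$ are defined. Furthermore,
\begin{equation}\label{eq:area}
\nu_k(K,\psi)=\int\psi(\pi z,2\pi z-z)J_k(z)\,dz,
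\end{equation}
and for every $t>0$,
\begin{equation}\label{eq:steiner}
\sum_{k=0}^dt^{d-k}\nu_k(K,\psi)=\int\psi\Big(\pi z,\ \pi z-\frac{z-\pi z}{t}\Big)\,dz.
\end{equation}
\end{lem}

\begin{proof}
Put $\Phi_t(z)=\pi z+t(z-\pi z)$. For $t>0$ we have $\pi\circ\Phi_t=\pi$, and $\Phi_t$ is bi-Lipschitz with inverse $\Phi_{1/t}$. By the chain rule, for almost all $z$,
\[
D\pi(\Phi_tz)=D\pi(z)\big(D\pi(z)+t(\Id-D\pi(z))\big)^{-1}.
\]
Suppose that $1/2$ is an eigenvalue of $D\pi$ on a set of positive measure. Then so is $1/(1+t)$, for every $t>0$. This is impossible, because a measurable function takes only countably many values on sets of positive measure.

So the Jacobian $\det(2D\pi-\Id)$ of the Lipschitz map $\Phi_{-1}$ is nonzero almost everywhere. The image of the exceptional set is a null set, and the area formula for $\Phi_{-1}$ yields (\ref{eq:area}). Substituting $\Phi_t(z)$ for $z$ on the right-hand side of (\ref{eq:steiner}), and using (\ref{eq:J}) and (\ref{eq:area}), we obtain the left-hand side.
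\end{proof}

\begin{lem}\label{lem:proj}
If $K$, $L$ and $z$ lie in a fixed ball and $d_H(K,L)\le\delta$, then $|w_K(z)-w_L(z)|\le C\delta$ and $|\pi_Kz-\pi_Lz|^2\le C\delta$.
\end{lem}

\begin{proof}
The first estimate holds since $\langle z,x\rangle-\frac12|x|^2$ is Lipschitz in $x$ on the ball. For the second, which is well known, let $x=\pi_Kz$ and $y=\pi_Lz$. Then $\langle z-x,y-x\rangle\le\delta|z-x|$ and $\langle z-y,x-y\rangle\le\delta|z-y|$. Add these inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $t\in\{1,\ldots,d+1\}$, and put $\Psi(z,y)=\psi(y,y-(z-y)/t)$. This function vanishes if $|z|>(2d+3)R$. Write $G(z)=\psi^\sharp(\pi_Kz,\pi_Kz-(z-\pi_Kz)/t)$ and $Y(z)=(\nabla_y\Psi)(z,\pi_Kz)$. Taylor's formula and Lemma~\ref{lem:proj} give
\[
\big|\Psi(z,\pi_Lz)-\Psi(z,\pi_Kz)-\langle Y(z),\nabla(w_L-w_K)(z)\rangle\big|\le C\delta\,G(z).
\]
The vector field $Y$ is Lipschitz, has compact support, and satisfies $|\dv Y|\le CG$ almost everywhere. Integrating by parts and using Lemma~\ref{lem:proj} again,
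\[
\Big|\int\langle Y,\nabla(w_L-w_K)\rangle\,dz\Big|=\Big|\int(w_L-w_K)\dv Y\,dz\Big|\le C\delta\int G\,dz.
\]
By (\ref{eq:steiner}) we have $\int G\le C\nu(K,\psi^\sharp)$, and therefore
\[
\Big|\sum_{k=0}^dt^{d-k}\big(\nu_k(L,\psi)-\nu_k(K,\psi)\big)\Big|\le C\delta\,\nu(K,\psi^\sharp),\qquad t=1,\ldots,d+1.
\]
Inverting the Vandermonde matrix proves the first inequality. The second follows from (\ref{eq:area}), as the support of $\psi^\sharp$ lies in a ball depending only on $d$ and $R$.
\end{proof}

Now we apply the theorem to one flock. Let $m$ be a nondegenerate equilibrium of $K$ with respect to $o\in\inter K$, with $\bd K$ of class $C^2$ near $m$. Then $\Phi_{-1}$ is a $C^1$ diffeomorphism near $z=2m$. Hence there is an $a>0$ such that, for all $p$ near $o$, there is exactly one normal pair $(m(p),p)$ with $|m(p)-m|\le3a$. The point $m(p)$ and its indices depend continuously on $p$. For a polytope $P$, let $T_k(p)$ be the number of its $k$-faces that carry an equilibrium, with respect to $p$, within distance $a$ of $m$.

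\begin{cor}\label{cor:flock}
There are $s_0,C>0$, depending only on $K$, such that for every convex polytope $P$ with $d_H(P,K)\le\delta$, every $s$ with $\sqrt\delta\le s\le s_0$, and every $k\le n$,
\begin{equation}\label{eq:cube}
\Big|\frac1{(2s)^d}\int_{[-s,s]^d}\big(T_k(p)-I_k(m(p),p)\big)\,dp\Big|\le C\frac{\sqrt\delta}{s}.
\end{equation}
In particular, the mean of $T_k$ over the cube tends to $I_k(m,o)$ whenever $s\to0$ and $\sqrt\delta/s\to0$.
\end{cor}

\begin{proof}
Let $\chi(x)$ be a smooth function equal to $1$ for $|x-m|\le a$ and to $0$ for $|x-m|\ge2a$. Let $\varphi$ be a $C^2$ function supported in $[-2s,2s]^d$, and put $\psi(x,p)=\chi(x)\varphi(p)$.

By Lemma~\ref{lem:proj}, every normal pair of $P$ with bounded $p$ is within $C\sqrt\delta$ of a normal pair of $K$. So, if $s_0$ is small and $p\in[-2s,2s]^d$, then every equilibrium of $P$ within $2a$ of $m$ is within $a$ of $m$. Thus $\nu_k(P,\psi)=\int\varphi T_k$, while $\nu_k(K,\psi)=\int\varphi I_k(m(p),p)\,dp$. Only the pairs $(m(p),p)$ contribute to $\nu(K,\psi^\sharp)$. Their indices are bounded, and $\chi=1$ around them. Theorem~\ref{thm:general} yields
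\begin{equation}\label{eq:weight}
\Big|\int\varphi(p)\big(T_k(p)-I_k(m(p),p)\big)\,dp\Big|\le C\delta\int\max_{|p'-p|\le C\sqrt\delta}\|D^2\varphi(p')\|\,dp.
\end{equation}
Choose $\varphi_-\le\mathbf 1_{[-s,s]^d}\le\varphi_+$ with values in $[0,1]$, so that $\|D^2\varphi_\pm\|\le C/\delta$ and the three functions agree outside the $\sqrt\delta$-neighborhood of the boundary of the cube. Both $\int(\varphi_+-\varphi_-)$ and the right-hand side of (\ref{eq:weight}) for $\varphi_\pm$ are at most $Cs^{d-1}\sqrt\delta$. Since $T_k\ge0$, (\ref{eq:cube}) follows.
\end{proof}

For a fixed smooth weight rescaled to the cube, (\ref{eq:weight}) gives the smaller error $O(\delta/s^2)$.

\section{The equilibria of grids}\label{sec:grid}

In this section the reference point is $o$. Let $r$ be a regular $C^2$ parametrization, by an open subset of $\R^n$, of a part of the boundary of a convex body with $o$ in its interior. Let $r(0)=m=(0,\rho)$ be a nondegenerate equilibrium, and fix a compact neighborhood $V$ of $0$ in the domain such that $r(V)$ contains no other equilibrium. After a linear change of the parameters, $Dr(0)\xi=(\xi,0)$. An equidistant grid then has the form $h(\Lambda+\theta)$, where $\Lambda$ is a lattice, $h>0$, and $\theta$ lies in a closed fundamental parallelotope $\Pi$ of $\Lambda$.

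Let $\D$ be a $\Lambda$-periodic tiling with vertex set $\Lambda$, such that $Q$ agrees with an affine function on the vertices of each cell. Any periodic triangulation of $\Lambda$ has this property. Let $f$ be the function that is affine on the cells and equals $Q$ on $\Lambda$. If $B$ is positive definite, then the Delaunay tiling of $\Lambda$ in the metric $B$ is a choice for which $f$ is convex.

Let $\T$ be a triangulation with vertex set $\Lambda$, which may depend (measurably) on $h$ and $\theta$. We assume that its simplices have uniformly bounded diameters, and that on each fixed bounded set it refines $\D$ for all small $h$ and all $\theta$. Let $r_h$ be the map that agrees with $r$ at the grid points and is affine on the simplices of $h(\T+\theta)$. We denote by $T_k(h,\theta)$ the number of $k$-simplices of the resulting hypersurface that carry an equilibrium $r_h(u)$ with $u\in V$.

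The formulation of the result needs some notation. For a cell $\sigma$, or a simplex in a cell, set
\[
W_\sigma=(\Id-B)^{-1}(\sigma^*-\sigma).
\]
For a compact convex set $W\subset\R^n$, use coordinates in which $\Lambda=\Z^n$, and let $\Delta(W)$ be the sum of the volumes of the projections of $W$ onto the coordinate subspaces of dimensions $0,1,\ldots,n-1$. The term of dimension $0$ is $1$, and $\Delta(\emptyset)=0$. Put
\begin{align*}
F_k(\theta)&=\sum_\sigma\card\big(W_\sigma\cap(\Lambda+\theta)\big),&\mu_k&=\sum_\sigma\frac{\vol_n(W_\sigma)}{\det\Lambda},\\
\Err_k&=\sum_\sigma\Delta(W_\sigma),&\Err_k'&=2\sum_\tau\Delta(W_\tau).
\end{align*}
Here $\sigma$ runs over the $k$-cells, and $\tau$ over the $k$-simplices spanned by vertices of a cell, both modulo $\Lambda$. Let $Z$ be the set of those $\theta\in\Pi$ for which $\Lambda+\theta$ meets some $\bd W_\tau$, with $\tau$ of any dimension. This set is closed, and is covered by finitely many hyperplanes.

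\begin{thm}\label{thm:grid}
For $k=0,\ldots,n$ we have the following.
\begin{enumerate}
\item[\ref{thm:grid}.1] For small $h$, every equilibrium $r_h(u)$ with $u\in V$ satisfies $|u|\le Ch$. Thus there are no irregular equilibrium sequences.
\item[\ref{thm:grid}.2] On every compact subset of $\Pi\setminus Z$ we have $T_k(h,\theta)=F_k(\theta)$ for all small $h$. Moreover, $|F_k(\theta)-\mu_k|\le\Err_k$ for all $\theta$.
\item[\ref{thm:grid}.3] For all small $h$ and all $\theta\in\Pi$, we have $|T_k(h,\theta)-\mu_k|\le\Err_k$ if $\D$ is a triangulation, and $|T_k(h,\theta)-\mu_k|\le\Err_k+\Err_k'$ in general.
\item[\ref{thm:grid}.4] The mean of $T_k(h,\theta)$ over $\Pi$ tends to $\mu_k$. If $f$ is convex, then $\mu_k=I_k$.
\end{enumerate}
\end{thm}

We use Davenport's inequality \cite{Davenport}, which for a compact convex set $W$ states that
\begin{equation}\label{eq:dav}
\Big|\card\big(W\cap(\Lambda+\theta)\big)-\frac{\vol_n(W)}{\det\Lambda}\Big|\le\Delta(W).
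\end{equation}
Approximating from inside, we see that it also holds for the number of points in $\inter W$. So $\bd W$ contains at most $2\Delta(W)$ points of $\Lambda+\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
\emph{Part 1: Localization.}
The simplices of $\T$ have finitely many shapes, so $|r_h-r|\le Ch^2$ and $\|Dr_h-Dr\|\le Ch$ near $V$. Let $x=r_h(u)$ be an equilibrium, and put $g=Dr(u)^{\top}x$. The function $\langle r_h(\cdot),x\rangle$ has a local maximum at $u$, while its one-sided derivative along $g$ is at least $|g|^2-Ch|g|$. Hence $|g|\le Ch$, and so $|Dr(u)^{\top}r(u)|\le Ch$. The last vector is the gradient of $\frac12|r|^2$. Its only zero in $V$ is $0$, where its derivative is the invertible map $\Id-B$. Thus its length is at least $c|u|$ on $V$, which proves \ref{thm:grid}.1.

\emph{Part 2: Counting.}
Consider any sequences $h_j\to0$ and $\theta_j\to\theta$. By Part 1, only the simplices of $\T$ in a fixed ball are relevant. We take the ball so large that it also contains the stars of all the simplices counted below. Passing to a subsequence, we may assume that in this ball $\T$ does not depend on $j$ and refines $\D$.

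For $v\in\Lambda$, the $h_j$-coordinates of $r(h_j(v+\theta_j))$ converge to $(v+\theta,Q(v+\theta))$. Write a simplex of $\T+\theta$ as $\tau+z$, with $z\in\Lambda+\theta$. With respect to the interpolant of $Q$ on $\D+\theta$, its dual set is $\tau^*+Bz$. The corresponding simplex of the hypersurface carries an equilibrium if and only if the projection of $o$ has positive barycentric coordinates and the inequalities of Definition~\ref{defn:eq} hold.

By Lemma~\ref{lem:scaling}, the limits of these inequalities, in weak form, say that $\tau+z$ meets $\tau^*+Bz$, that is, $z\in W_\tau$. They are all strict if $z\in\inter W_\tau$. Indeed, no vertex of the link of $\tau$ lies in $\aff\tau$, so each inequality coming from the link is given by a nonconstant affine function on the flat containing $\tau^*$. Hence, for large $j$:
\begin{equation}\label{eq:key}
\tau+z\text{ carries an equilibrium if }z\in\inter W_\tau,\text{ and none if }z\notin W_\tau.
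\end{equation}

If $\D$ is a triangulation, then $T_k(h_j,\theta_j)$ lies between the numbers of points of $\Lambda+\theta$ in the open and in the closed sets $W_\sigma$. By (\ref{eq:dav}), it is within $\Err_k$ of $\mu_k$.

In general, let $\tau+z$ be a $k$-simplex and let $\sigma+z$ be the smallest cell containing it, so that $\tau^*=\sigma^*$. If $\dim\sigma>k$, then $W_\tau=\bd W_\tau$. If $\dim\sigma=k$, then the sets $W_\tau$ of the $k$-simplices in $\sigma+z$ tile $W_\sigma$. By (\ref{eq:key}), the number of equilibria on these simplices differs from $\mathbf 1_{W_\sigma}(z)$ by at most the number of $\tau$ with $z\in\bd W_\tau$. Consequently,
\[
|T_k(h_j,\theta_j)-F_k(\theta)|\le\sum_\tau\card\big(\bd W_\tau\cap(\Lambda+\theta)\big)\le\Err_k',
\]
and the middle sum is zero if $\theta\notin Z$. The function $F_k$ is locally constant outside $Z$, and $|F_k-\mu_k|\le\Err_k$ by (\ref{eq:dav}). Since the sequences were arbitrary, \ref{thm:grid}.2 and \ref{thm:grid}.3 follow by compactness.

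\emph{Part 3: The mean.}
The mean of $F_k$ over $\Pi$ is $\mu_k$, so bounded convergence gives the first claim of \ref{thm:grid}.4. The function $f-Q$ is $\Lambda$-periodic. Hence $\D+\theta$, with $\theta$ uniform in $\Pi$, and the interpolant of $Q$ on it satisfy the hypothesis of Lemma~\ref{lem:stationary}. The cells counted in that lemma are those counted by $F_k(\theta)$, and the second claim follows.
\end{proof}

Now let $d=3$, and consider the surfaces of \cite{DLS}. There $\Lambda$ has a basis $a_1,a_2$, and each grid quadrangle is split along the diagonal that is an edge of its convex hull with $o$. Changing the sign of $a_2$ if necessary, assume that $\langle Ba_1,a_2\rangle\le0$. Set
\[
a_3=-a_1-a_2,\qquad A=\det\Lambda,\qquad q_i=-\langle Ba_j,a_l\rangle\quad\text{for }\{i,j,l\}=\{1,2,3\}.
\]
We have $Q(0)+Q(a_1+a_2)-Q(a_1)-Q(a_2)=-q_3$. So if $q_3>0$, then in any bounded set the chosen diagonal is parallel to $a_3$ for small $h$ (cf. \cite[Lemma 2]{DLS}), and we take for $\D$ the triangulation with edges parallel to $a_1,a_2,a_3$. If $q_3=0$, we take the tiling by parallelograms. In both cases Theorem~\ref{thm:grid} applies.

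Since $q_j+q_l=2Q(a_i)\ge0$, at most one $q_i$ is negative. The mesh condition of \cite{DLS}, in their notation $\lambda|M|\le\min\{|L|,\lambda^2|N|\}$, means that none is. They remark that otherwise the indices are lower bounds, up to the error terms. The exact values are as follows.

\begin{thm}\label{thm:ratio}
For the surfaces just described, $\mu_k=I_k$ for $k=0,1,2$ if the mesh condition holds. If it fails and $q_i<0$, then
\[
\mu_2=I_2,\qquad\mu_1=I_1+\frac{|q_i|\,|a_i|^2}{A^2|\det(\Id-B)|},\qquad\mu_0=I_0+\frac{q_i^2}{A^2|\det(\Id-B)|}.
\]
\end{thm}

\begin{proof}
If $q_3=0$, then $f$ is a sum of two convex functions of one lattice coordinate each, and \ref{thm:grid}.4 applies. Let $q_3>0$. The function $f$ is convex across the edge $[o,a_1]$ if and only if $q_1\ge0$. Indeed, the dual set of this edge is given by
\[
\langle y,a_1\rangle=Q(a_1),\qquad-Q(a_2)\le\langle y,a_2\rangle\le Q(a_3)-Q(a_1),
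\]
and the two bounds differ by $q_1$. Its length is $\max\{q_1,0\}|a_1|/A$. The other edges are analogous. So under the mesh condition $f$ is convex, and \ref{thm:grid}.4 applies again.

Let $q_i<0$. We compute the numbers $v_k=\mu_k|\det(\Id-B)|$. Let $a_j^\perp$ be $a_j$ rotated by $\pi/2$. Evaluating both sides as quadratic forms at $a_1,a_2,a_3$ shows that $A^2B=\sum_jq_j\,a_j^\perp\otimes a_j^\perp$. Hence
\[
A^2\tr B=\sum_jq_j|a_j|^2,\qquad A^2\det B=q_1q_2+q_2q_3+q_3q_1.
\]
Clearly $v_2=1$, and
\[
v_1=A^{-2}\sum_j\max\{q_j,0\}|a_j|^2=\tr B+A^{-2}|q_i||a_i|^2.
\]
The dual set of the vertex $o$ is given by $|\langle y,a_j\rangle|\le Q(a_j)$ for $j=1,2,3$. If $\{i,j,l\}=\{1,2,3\}$, then $Q(a_i)=Q(a_j)+Q(a_l)-q_i$, so the $i$th condition is redundant. Therefore
\[
v_0=4A^{-2}Q(a_j)Q(a_l)=A^{-2}(q_i+q_l)(q_i+q_j)=\det B+A^{-2}q_i^2.\qedhere
\]
\end{proof}

\section{The equilibria of random polytopes}\label{sec:random}

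In this section $K$ has $C^2$ boundary with positive principal curvatures, $o\in\inter K$, and all equilibria of $K$ with respect to $o$ are nondegenerate. Let $P_N$ be the convex hull of $N$ independent, identically distributed points. Their distribution has a positive continuous density, either on $\bd K$ with respect to surface area, or on $K$ with respect to volume.

\begin{thm}\label{thm:random}
As $N\to\infty$, the expected number of $k$-faces of $P_N$ carrying an equilibrium with respect to $o$ tends to $\sum_mI_k(m,o)$, where $m$ runs over the equilibria of $K$. If $o$ is the centroid of $K$, then the same holds for the equilibria of $P_N$ with respect to its own centroid.
\end{thm}

\begin{proof}
Let $\gamma=n$ for points on the boundary and $\gamma=n+2$ for points in the body, and put $\varepsilon=N^{-1/\gamma}$. Let $p$ be the reference point. Almost surely $P_N$ is simplicial.

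\emph{Part 1: Empty caps.}
Let $h_K$ be the support function, and let $x(u)$ be the boundary point with outer unit normal $u$. For $x\in K$ put $t_u(x)=(h_K(u)-\langle x,u\rangle)^{1/2}$. Since the curvatures are bounded away from $0$ and $\infty$, we have $|x-x(u)|\le Ct_u(x)$, and the cap $\{t_u\le t\}$ has probability between $c\min\{t^\gamma,1\}$ and $Ct^\gamma$. Moreover,
\[
t_{u'}(x)^2-t_u(x)^2=\langle x(u)-x,u'-u\rangle+O(|u'-u|^2),
\]
which implies that $|t_{u'}(x)-t_u(x)|\le C|u'-u|$.

Let $t(u)$ be the minimum of $t_u$ over the sample. Then $t(u)$ is Lipschitz in $u$ with a deterministic constant, $\PP(t(u)>t)\le e^{-cNt^\gamma}$ for all $t>0$, and $d_H(P_N,K)=\max_ut(u)^2$. Using a net of mesh $ct$ on the sphere, we obtain for every fixed $\beta$ and every unit vector $u_0$ that
\begin{equation}\label{eq:net}
\PP\Big(\max_{|u-u_0|\le\beta t}t(u)>t\Big)\le C_\beta\,e^{-cNt^\gamma}.
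\end{equation}
In the same way, the event $\Omega=\{\max_ut(u)\le\varepsilon^{3/4}\}$ fails with probability at most $C\varepsilon^{-n}\exp(-c\varepsilon^{-\gamma/4})$. As $P_N$ has at most $N^{k+1}$ faces of dimension $k$, the complement of $\Omega$ is negligible. On $\Omega$, both choices of the reference point satisfy $|p|\le C\varepsilon^{3/2}$.

\emph{Part 2: Localization.}
Assume that $\Omega$ holds. Let $x$ be an equilibrium of $P_N$, and $u=(x-p)/|x-p|$. Then $t_u(x)=t(u)$, so the component of $x(u)$ orthogonal to $u$ has length at most $Ct(u)+|p|$. This component is the gradient of $h_K$ on the sphere. Its zeros are the points $m/|m|$, where the Hessian has the nonzero eigenvalues $\kappa_i^{-1}-|m|$. Hence, for large $N$, there is exactly one equilibrium $m$ of $K$ with
\begin{equation}\label{eq:loc}
|u-u_0|\le C(t(u)+\varepsilon),\qquad u_0=m/|m|.
\end{equation}
This divides the equilibria of $P_N$ into flocks. Fix $m$, and let $T$ be the number of equilibria on $k$-faces in its flock, with $T=0$ outside $\Omega$. It suffices to prove that $\EE T\to I_k(m,o)$.

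Put $\Gamma(R)=\{x\in K:t_{u_0}(x)\le R\varepsilon\}$. Let $R_N$ be the least positive integer $R$ such that $\Gamma(R)$ contains the caps $\{t_u\le t(u)\}$ of all equilibria of the flock; outside $\Omega$ put $R_N=1$. By (\ref{eq:loc}), such a cap lies in $\Gamma(C(t(u)/\varepsilon+1))$. So if $R$ is large and $R_N>R$, then some $u$ satisfies $t(u)>cR\varepsilon$ and $|u-u_0|\le Ct(u)$. Summing (\ref{eq:net}) over $t=2^lcR\varepsilon$, $l\ge0$, we obtain
\[
\PP(R_N>R)\le Ce^{-cR^\gamma}.
\]
The number $Y(R)$ of sample points in $\Gamma(R)$ is binomial with mean at most $CR^\gamma$, and $T\le Y(R_N)^{k+1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:moment}
\EE T^2\le\sum_{R\ge1}\big(\EE\,Y(R)^{4k+4}\big)^{1/2}\,\PP(R_N\ge R)^{1/2}\le C.
\end{equation}

\emph{Part 3: The limit.}
In $\varepsilon$-coordinates at $m$ we have $\Gamma(R)=K\cap\{\zeta\le\rho R^2\}$. The sample in $\Gamma(R)$ converges in distribution to the part in $\{\zeta\le\rho R^2\}$ of a Poisson process $\Xi$. The intensity of $\Xi$ is a constant multiple of $d\xi$ on the graph of $Q$ in the first model, and of $d\xi\,d\zeta$ above this graph in the second.

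Almost surely, the projection of $\Xi$ has convex hull $\R^n$, and only finitely many points of $\Xi$ lie below any nonvertical hyperplane. So the lower boundary of its convex hull is the graph of a convex function $f$, affine on the cells of a locally finite triangulation $\D$. The maps
\[
(\xi,\zeta)\mapsto(\xi+z,\ \zeta+\langle Bz,\xi\rangle+Q(z))
\]
preserve $\zeta-Q(\xi)$ and the law of $\Xi$. Hence Lemma~\ref{lem:stationary} applies, and the number $T_\infty$ of $k$-cells with $o\in\sigma-\sigma^*$ has expectation $I_k(m,o)$.

Let $T(R)$ count only those equilibria counted by $T$ whose caps lie in $\Gamma(R)$. On $\Omega$ and for large $N$, it is the number of $(k+1)$-subsets of the sample in $\Gamma(R)$ with the following properties:
\begin{itemize}
\item the projection $x$ of $p$ onto their affine hull has positive barycentric coordinates;
\item the cap cut off from $K$ by the hyperplane through $x$ orthogonal to $x-p$ lies in $\Gamma(R)$;
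\item no sample point in $\Gamma(R)$ lies strictly beyond this hyperplane.
\end{itemize}
By Lemma~\ref{lem:scaling}, these conditions converge to those for a $k$-cell with $o\in\sigma-\sigma^*$ whose cap $\{Q(\xi)\le\zeta\le\zeta_0+\langle\eta,\xi-\xi_0\rangle\}$ lies in $\{\zeta\le\rho R^2\}$. Let $T_\infty(R)$ be the number of such cells.

Whenever the limiting conditions hold in weak form, almost surely they hold strictly. For the first one this follows from Lemma~\ref{lem:stationary}. For the third, a hyperplane determined by $k+1$ points of $\Xi$ almost surely contains no further point. For the second, it suffices to exclude countably many values of $R$. Thus, for the remaining $R$, $T(R)\to T_\infty(R)$ in distribution. By (\ref{eq:moment}), the expectations converge as well. Finally,
\[
0\le\EE\big(T-T(R)\big)\le C\,\PP(R_N>R)^{1/2}
\]
uniformly in $N$, and $T_\infty(R)$ increases to $T_\infty$. Letting $R\to\infty$ completes the proof.
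\end{proof}

\section{Questions and concluding remarks}\label{sec:remarks}

\begin{rem}
By (\ref{eq:index}), $\sum_k(-1)^{n-k}I_k$ is the sign of $\prod_i(1-b_i)$, in agreement with the Poincar\'e--Hopf theorem. The mean size of a flock is $\sum_kI_k=\prod_i(1+b_i)/|1-b_i|$.
\end{rem}

\begin{rem}
The order $\delta$ in Theorem~\ref{thm:general} cannot be improved, as is seen by taking translates of $K$ for $L$. The order $\sqrt\delta/s$ in Corollary~\ref{cor:flock} is also optimal in every dimension. Let
\[
K=\{(x',x_d):x'\in[-1,1]^n,\ -d\le x_d\le1-|x'|^2/6\}.
\]
At $m=(0,1)$ we have $b_i=1/3$ and $I_0=2^{-n}$. For an integer $1/h$, let $P$ be the convex hull of the base of $K$ and of the points of its top over $h\Z^n$. Then $d_H(P,K)=O(h^2)$.

The outer normals at the vertex over $hj$ are the positive multiples of $(y,1)$ with $|y_i-hj_i/3|\le h/6$. So, as $h\to0$, the condition that this vertex is an equilibrium with respect to $p=h(y',y_d')$ becomes $|2j_i/3-y'_i|\le1/6$ for $i=1,\ldots,n$. For $R=(4l+1)/6$ with a positive integer $l$, the mean of $T_0$ over $[-Rh,Rh]^d$ therefore tends to
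\[
\Big(\frac12+\frac1{12R}\Big)^n\ge I_0+\frac cR.
\]
In particular, convergence to the indices can fail if $s/\sqrt\delta$ stays bounded.
\end{rem}

\begin{rem}
For no $n$ and $k$ can the bound $\Err_k$ in \ref{thm:grid}.2 be multiplied by a constant less than one. Let $\Lambda=\Z^n$, let $\D$ be the tiling by cubes, and let $B$ be diagonal with $0<b_i<1$. Put $\beta_i=b_i/(1-b_i)$. Up to a lattice translation, $W_\sigma$ is the product of the intervals $[-\beta_i/2-1,\beta_i/2]$ for the directions of $\sigma$ and $[-\beta_i/2,\beta_i/2]$ for the other directions. Suppose that each $\beta_i$ is slightly larger than an integer. For an open set of $\theta$, each of these intervals contains one more point of $\Z+\theta_i$ than the integer part of its length. For such $\theta$, the ratio $(F_k(\theta)-I_k)/\Err_k$ tends to $1$ as the $\beta_i$ decrease to these integers.
\end{rem}

\begin{rem}
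If a fixed parameter box is divided into $j^n$ equal parts, as in \cite{DLS}, then $h=1/j$ and $\theta\equiv j\omega\pmod\Lambda$ for a fixed vector $\omega$. Suppose that $1$ and the lattice coordinates of $\omega$ are linearly independent over $\mathbb Q$. Then these points $\theta$ are equidistributed in $\Pi$ by Weyl's theorem. Hence, by \ref{thm:grid}.2, the empirical distribution of $(T_0,\ldots,T_n)$ along the sequence of grids converges to the distribution of $(F_0,\ldots,F_n)(\theta)$ for uniform $\theta$. By \ref{thm:grid}.3 the averages converge to the $\mu_k$. This extends \cite[Theorem 4]{DLS} from the averages to the whole distribution.
\end{rem}

Theorems~\ref{thm:general}, \ref{thm:grid} and \ref{thm:ratio} allow vanishing curvatures. Our proof of Theorem~\ref{thm:random} does not, since it needs the limiting caps to be bounded.

\begin{ques}
For which convex bodies with a vanishing principal curvature at an equilibrium does Theorem~\ref{thm:random} remain true?
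\end{ques}

\end{document}
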